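\documentclass[runningheads]{llncs}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\renewenvironment{proof}
{\par\noindent{\em Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Morphing Planar Graph Drawings by Contracting onto the Outer Face}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A morph turns one straight-line planar drawing of a graph into another by a sequence of steps, in each of which the vertices travel at constant velocity and no crossing occurs. Angelini, Frati, Patrignani, and Roselli proved that $O(n^2)$ steps suffice for $n$-vertex plane graphs, and $O(n)$ steps for series-parallel graphs. Later work extended the linear bound to all plane graphs.

We give a short, self-contained proof of both theorems of Angelini \emph{et al.}, showing that $6n(2c+1)$ steps suffice for a plane graph with $c$ connected components. The idea is to contract only edges incident to an enclosing triangle. A contracted vertex can then be put back as a fixed convex combination of three other vertices. The proof needs no spring embeddings, no compatible triangulations, and no case analysis on vertices of low degree.
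\end{abstract}

\section{Introduction}\label{se:introduction}

A \emph{morph} deforms one straight-line planar drawing of a plane graph into another while keeping the drawing straight-line and planar. Its complexity is measured by its number of \emph{steps}, during each of which every vertex has constant velocity. Morphs always exist, as shown by Cairns~\cite{cairns} for triangulations and by Thomassen~\cite{thomassen} in general, but these constructions may take exponentially many steps. The first polynomial bound, $O(n^4)$, is due to Alamdari \emph{et al.}~\cite{soda}. Angelini, Frati, Patrignani, and Roselli~\cite{afpr} lowered it to $O(n^2)$ and, by a separate algorithm, to $O(n)$ for series-parallel graphs. The optimal bound $O(n)$ was then proved for connected graphs in~\cite{optimal} and for all plane graphs in~\cite{journal}.

Two kinds of proof are known. The first~\cite{soda,afpr,optimal,journal} follows Cairns and contracts a vertex $v$ of degree at most five. The polygon around $v$ is reshaped until the same contraction is possible in both drawings. Afterwards, $v$ is steered inside a small sector at the vertex onto which it was contracted. This is delicate, because the angle defining the sector can switch between convex and reflex during the morph. The second kind of proof, by Erickson and Lin~\cite{el}, builds on Floater and Gotsman~\cite{fg} and changes the weights of a spring embedding one edge at a time. It is the simplest earlier argument we know. It rests on the Tutte--Floater embedding theorem~\cite{tutte,floater}, and it treats $3$-connected graphs with a common convex outer face. Arbitrary plane graphs need a further reduction, such as the morph to compatible triangulations in~\cite{journal}.

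We prove the following theorem from first principles.

\begin{theorem}\label{th:main}
Any two drawings of a plane graph with $n$ vertices and $c$ connected components are joined by a morph with at most $6n(2c+1)$ steps.
\end{theorem}

Since $c\le n$, this gives $O(n^2)$ steps for every plane graph~\cite[Theorem~2]{afpr}. It gives $18n$ steps for every connected plane graph, and hence for series-parallel graphs~\cite[Theorem~1]{afpr}, which are connected by definition. The asymptotic bounds are known, and the one in~\cite{journal} is better when $c$ is unbounded. Our contribution is the proof.

We enclose the graph in a triangle and contract a vertex $v$, \emph{of any degree}, onto a corner $s$ of the triangle. Two observations make this work. First, if edge $(s,v)$ is horizontal, then contracting it changes no $y$-coordinate, so one horizontal step brings $v$ next to $s$. This is done in each drawing separately, and the auxiliary edges it uses are then discarded, so they never have to be compatible. Second, an angle at a corner of the triangle cannot become reflex. Hence $v$ can follow the morph of the contracted graph according to one fixed formula.

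Several ingredients come from earlier work. Steps with parallel trajectories were introduced in~\cite{bhl}, and obtaining them by redrawing with the same $y$-coordinates is the key idea of~\cite{optimal}. Chambers \emph{et al.}~\cite{torus} collapse a prescribed edge by one such step, in spring embeddings on the torus. Contraction onto an outer vertex is familiar from Schnyder's work on grid drawings~\cite{schnyder}. Keeping a contracted vertex in a small sector, and moving vertices as convex combinations of others, both appear in~\cite{soda,afpr,journal}. Our Lemma~\ref{le:heights} is a version of a theorem of Eades \emph{et al.}~\cite{efln} (see also~\cite{pt,hn}). We prove it in full, using their idea of cutting along monotone paths.

Section~\ref{se:preliminaries} fixes the terminology. Section~\ref{se:morphing} derives Theorem~\ref{th:main} from a lemma about one contraction. Section~\ref{se:heights} shows how to draw a graph with given $y$-coordinates, and Section~\ref{se:contraction} uses this to prove the contraction lemma. Section~\ref{se:conclusions} poses two questions.

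\section{Preliminaries}\label{se:preliminaries}

\textbf{Plane graphs and drawings.} Graphs are simple, and \emph{drawing} means straight-line planar drawing. The drawings of a \emph{plane} graph all have the same embedding: the same clockwise order of edges at each vertex, the same outer face, and the same nesting of the components in the faces. We use two elementary facts. A sufficiently small displacement of the vertices preserves planarity and the embedding. A drawing consisting of a triangle with $m$ vertices inside it can be completed, by adding straight edges, to a triangulation with $2m+1$ bounded faces.

When the outer face is bounded by a cycle, the vertices and edges not in that cycle are \emph{inner}. The \emph{height} of a point is its $y$-coordinate. A path is \emph{ascending} if the heights of its vertices strictly increase.

\textbf{Morphs.} A \emph{step} is a motion in which every vertex has constant velocity and which gives a drawing at every instant. We also require the velocities to be parallel to a common line, which only strengthens Theorem~\ref{th:main}. A \emph{morph} is a finite sequence of steps. During a step, any fixed convex combination of the vertices also has constant velocity parallel to that line.

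\textbf{Frames and spokes.} A plane graph $H$ is \emph{framed} if its outer face is bounded by a $3$-cycle, called the \emph{frame}. Let $\mu(H)$ be the least $k$ such that any two drawings of $H$ that agree on the frame are joined by a morph with at most $k$ steps in which the frame does not move.

A $3$-cycle other than the frame is \emph{separating} if it has a vertex in its interior. A \emph{spoke} is an edge $(s,v)$, with $s$ on the frame and $v$ inner, that belongs to no separating $3$-cycle. Thus every $3$-cycle through a spoke bounds a face. Contracting $v$ onto $s$ turns each such face into a pair of parallel edges, which we merge. The result is a framed graph, denoted by $H/(s,v)$.

\section{Morphing Plane Graph Drawings in $\mathbf{O(cn)}$ Steps}\label{se:morphing}

Given two drawings of a plane graph, add to both the same large enclosing triangle. Theorem~\ref{th:main} then follows from the next statement.

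\begin{theorem}\label{th:framed}
If a framed graph $H$ has $m$ inner vertices and $c$ components besides the one containing the frame, then $\mu(H)\le 6m(2c+1)$.
\end{theorem}

The proof uses the following lemma, which is proved in Section~\ref{se:contraction}.

\begin{lemma}\label{le:contraction}
If $(s,v)$ is a spoke of a framed graph $H$, then $\mu(H)\le \mu(H/(s,v))+6$.
\end{lemma}

We prove Theorem~\ref{th:framed} by induction on $m$. If $m=0$, no step is needed. Otherwise there are three cases.

\begin{description}
\item[Case 1 ($H$ has a separating $3$-cycle $\Delta$).]
Let $H_1$ and $H_2$ be obtained from $H$ by deleting everything inside $\Delta$ and everything outside $\Delta$, respectively. First morph $H_1$ to its target drawing, while each vertex inside $\Delta$ keeps its barycentric coordinates with respect to $\Delta$. The interior of $\Delta$ undergoes nonsingular affine maps, so it stays planar. Then morph $H_2$ within its frame $\Delta$, which is now in its final position. Hence $\mu(H)\le\mu(H_1)+\mu(H_2)$. The inner vertices of $H_1$ and $H_2$ partition those of $H$ into two nonempty sets, and neither graph has more components than $H$. The bound follows by induction.

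\item[Case 2 ($H$ has a spoke).]
Contracting the spoke decreases $m$ by one and preserves $c$. Apply Lemma~\ref{le:contraction} and induction.

\item[Case 3 (neither of the above).]
Then no edge joins the frame to an inner vertex, so $c\ge1$. Let $s$ be a vertex of the frame and let $f$ be the bounded face incident to $s$. Fix an inner vertex $u$ on the boundary of $f$ and an angle of $f$ at $u$. Let $H^*$ be obtained by adding, in $f$, a path with $2m$ new vertices that leaves $s$ and reaches $u$ in that angle. The path joins two components and splits no face, so the embedding of $H^*$ does not depend on its route.

Every drawing of $H$ extends to a drawing of $H^*$. Indeed, triangulate it, and take a shortest sequence of triangles in $f$, consecutive ones sharing an added edge, that leads from $s$ to the chosen angle at $u$. Connect $s$ to $u$ through the midpoints of the shared edges. There are at most $2m$ midpoints, and we subdivide the path if there are fewer. Hence $\mu(H)\le\mu(H^*)$.

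Now contract the $2m+1$ edges of the path onto $s$, in order. Each is a bridge, and therefore a spoke when its turn comes. The resulting graph has parameters $m-1$ and $c-1$. By Lemma~\ref{le:contraction} and induction,
\[
\mu(H)\le 6(2m+1)+6(m-1)(2c-1)=6m(2c+1)-12(c-1)\le 6m(2c+1).
\]
\end{description}

This proves Theorem~\ref{th:framed}, given Lemma~\ref{le:contraction}.

\section{Drawing a Plane Graph with Prescribed Heights}\label{se:heights}

Convex polygons may have angles equal to $\pi$. A \emph{side} of a convex polygon is a maximal segment of its boundary. A \emph{chord} is an inner edge with both ends on the outer cycle.

\begin{lemma}\label{le:heights}
Let $D$ be a plane graph whose outer face is bounded by a cycle $C$. Assign distinct heights to the vertices so that every inner vertex has a higher and a lower neighbor. Suppose that $C$ is drawn, at these heights and with its orientation in $D$, as a convex polygon $P$ such that
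\begin{center}
$(*)$\quad no side of $P$ contains both ends of a chord.
\end{center}
Then $P$ extends to a drawing of $D$ with the assigned heights.
\end{lemma}

\begin{proof}
We use induction on the number of inner edges. If there is none, then $D=C$. Otherwise, prolong an inner edge upward and downward until it reaches $C$. This gives an \emph{ear}, that is, an ascending path of inner edges that meets $C$ exactly in its two ends. Among the ears whose ends differ most in height, let $Q$ have the fewest edges. Let $a$ and $b$ be its lower and upper end. By this choice:
\begin{enumerate}
\item[(i)] no inner edge joins two non-consecutive vertices of $Q$; and
\item[(ii)] no inner vertex on $Q$ has a neighbor on $C$ that is lower than $a$ or higher than $b$.
\end{enumerate}
Path $Q$ cuts $D$ into two plane graphs $D_1$ and $D_2$, each bounded by $Q$ and an arc of $C$. Both have fewer inner edges than $D$, and their inner vertices keep all their neighbors. Place the vertices of $Q$ on segment $\overline{ab}$, at their heights.

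If $\overline{ab}$ is not contained in a side of $P$, then it cuts $P$ into two convex polygons. Both satisfy $(*)$: on side $\overline{ab}$ by (i), and on the other sides by hypothesis. Draw $D_1$ and $D_2$ in them by induction.

Otherwise, let $D_1$ be the part whose arc of $C$ lies on $\overline{ab}$. The outer cycle of $D_2$ now traces the whole boundary of $P$. It satisfies $(*)$ by (i), (ii), and the hypothesis, so we can draw $D_2$ by induction. Next, shift each vertex of $Q$ horizontally toward the interior of $P$ by $\delta(y-y_a)(y_b-y)$, where $y$ is its height and $y_a,y_b$ are the heights of $a,b$. For small $\delta>0$, we still have a drawing of $D_2$. By $(*)$, $Q$ is not a single edge, so $Q$ and $\overline{ab}$ now bound an empty convex polygon. Its sides are $\overline{ab}$ and the individual edges of $Q$, so it satisfies $(*)$ for $D_1$. Draw $D_1$ in it by induction.
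\end{proof}

\section{Contracting a Spoke in Six Steps}\label{se:contraction}

In this section we prove Lemma~\ref{le:contraction}. Let $(s,v)$ be a spoke of $H$, let $H'=H/(s,v)$, and let $p$ and $q$ be the neighbors of $s$ that immediately precede and follow $v$ around $s$ in $H$. In a drawing of $H'$, define the \emph{wedge}
\[
W=\{\,s+\alpha(p-s)+\beta(q-s) : \alpha,\beta>0\,\},
\]
and let $W_\eps$ be the convex set of its points at distance less than $\eps$ from $s$. All edges at $s$ lie in the angle of the frame at $s$, which is smaller than $\pi$. Therefore, in \emph{every} drawing of $H'$, the closure of $W$ contains all the neighbors that $v$ has in $H$, while the edges $(s,w)$ of $H$ with $w\ne v$ avoid $W$.

We first show that $v$ can be put back anywhere in the wedge near $s$.

\begin{lemma}\label{le:wedge}
For every drawing of $H'$ there is an $\eps>0$ such that placing $v$ at any point of $W_\eps$ gives a drawing of $H$. Given a morph of $H'$, a single $\eps$ works at all instants.
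\end{lemma}

\begin{proof}
Take $\eps$ small with respect to the distances between disjoint vertices or edges of $H'$ and to the angles between adjacent edges. By compactness, these have a positive lower bound during a morph. Then $(v,s)$ is very short, and every other edge $(v,w)$ is a slight perturbation of edge $(s,w)$ of $H'$. So the edges at $v$ can conflict only with each other or with edges at $s$. The former does not happen: the edges $(v,w)$ leave $v$ in distinct directions, ordered as those of the edges $(s,w)$, while $(v,s)$ points back to the apex of $W$. The latter does not happen either: by convexity, the interiors of the edges at $v$ lie in $W$, which the other edges of $H$ at $s$ avoid. The drawing is thus planar, and its embedding is the one obtained by undoing the contraction.
\end{proof}

Next, we bring $v$ close to $s$.

\begin{lemma}\label{le:pull}
For every drawing $\Gamma$ of $H$ there is a drawing $\Gamma'$ of $H'$ with the following property. For every $\eps>0$, two steps that fix the frame transform $\Gamma$ into $\Gamma'$ with $v$ placed at some point of $W_\eps$.
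\end{lemma}

\begin{proof}
Choose the axes so that $(s,v)$ is horizontal. One frame vertex is then higher than $s$ and one is lower. In the first step, slightly move the inner vertices other than $v$ vertically, so that $s$ and $v$ are the only two vertices with equal height.

Triangulate the drawing. Every inner vertex now has a higher and a lower neighbor. For each separating $3$-cycle $(s,v,w)$, at least one of $(s,w)$ and $(v,w)$ is not in $H$; delete one such edge. We obtain a graph $K\supseteq H$ of which $(s,v)$ is a spoke. Every inner vertex still has a higher and a lower neighbor: $w$ keeps one of $s$ and $v$, which have the same height, and $v$ keeps the third vertices of the two faces incident to $(s,v)$.

By Lemma~\ref{le:heights}, $K/(s,v)$ has a drawing with the same frame and the same heights. Let $\Gamma'$ be its restriction to $H'$. The wedge defined by $K$ is contained in $W$. It is bounded by one rising and one falling edge, so it contains the horizontal ray from $s$ into the frame. Place $v$ on this ray, in $W_\eps$ and so close to $s$ that Lemma~\ref{le:wedge} gives a drawing of $K$. The second step is the linear motion to this drawing.

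During this motion, every point of $K$ (a vertex, or a point dividing an edge in a fixed ratio) moves horizontally at constant speed. To prove planarity, it suffices to show that any two distinct points $z,z'$ of equal height have the same left-to-right order at the start and at the end. This is clear if both are on edge $(s,v)$. Otherwise one of them, say $z$, lies on an ascending path of $K$ from the lowest to the highest frame vertex. Point $z'$ is not on this path, and the embedding determines whether it is to the left or to the right of it.
\end{proof}

\noindent{\em Proof of Lemma~\ref{le:contraction}:}
Let $\Gamma_0$ and $\Gamma_1$ be drawings of $H$ that agree on the frame, and let $\Gamma_0'$ and $\Gamma_1'$ be given by Lemma~\ref{le:pull}. Take a morph from $\Gamma_0'$ to $\Gamma_1'$ that fixes the frame and has at most $\mu(H')$ steps, and let $\eps$ be given for this morph by Lemma~\ref{le:wedge}. At every instant, place $v$ at
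\[
(1-2\delta)\,s+\delta\,p+\delta\,q .
\]
Since $p$ and $q$ never leave the outer triangle, this point is always in $W_\eps$ if the constant $\delta>0$ is small enough. It is a fixed convex combination of vertices, so we obtain a morph $M$ of $H$ with the same number of steps.

By Lemma~\ref{le:pull}, two steps lead from $\Gamma_0$ to $\Gamma_0'$ with $v$ somewhere in $W_\eps$. A third step moves $v$ alone, inside the convex set $W_\eps$, to its position at the start of $M$. Symmetrically, three steps lead from the end of $M$ to $\Gamma_1$.\hspace*{\fill}$\Box$

\section{Conclusions and Open Problems}\label{se:conclusions}

Contracting onto the outer face yields both bounds of~\cite{afpr} by one induction, and gives $18n$ steps for every connected plane graph. By the lower bound in~\cite{optimal}, the latter is tight up to a constant factor.

The factor $c$ in Theorem~\ref{th:main} comes only from the paths added in Case~3. It can be avoided by the method of~\cite{journal}; can it be avoided without lengthening the present proof? Also, we do not control how small $\eps$ and $\delta$ become during the recursion. Is there a variant of the construction in which the coordinates have bit length polynomial in the size of the input?

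\end{document}
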